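\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\cob}{\mathsf{Cob}}
\newcommand{\ccob}{\overline{\mathsf{Cob}}(\Gcal)}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Generic isomorphic extensions without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downarowicz and Glasner proved that, over an infinite strictly ergodic system and for a suitable group of fiber maps, a generic limit of coboundaries defines a minimal isomorphic extension. We give a short, self-contained proof. The perturbation is given by an explicit formula, and one estimate yields minimality, unique ergodicity and the isomorphism. The argument works over every infinite minimal base.
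\end{abstract}

\maketitle

\section{Introduction}

In this note a \emph{system} $(X,T)$ is a compact metric space together with a homeomorphism, and all measures are Borel probability measures. A system is \emph{strictly ergodic} if it is minimal and has exactly one invariant measure.

\begin{defn}
Let $\pi:(X,T)\to(Z,S)$ be a topological factor map. The extension is \emph{isomorphic} if $(X,T)$ has a unique invariant measure $\mu$ and $\pi$ is a measure-theoretic isomorphism from $(X,\mu,T)$ to $(Z,\pi_*\mu,S)$.
\end{defn}

An extension of minimal systems is \emph{almost one-to-one} if some fiber is a single point. Downarowicz and Glasner \cite{DG} showed that a minimal isomorphic extension may fail to have this property, and so settled a question of Li, Tu and Ye \cite{LTY} on mean equicontinuity. Their main result \cite[Theorem 3.1]{DG} says that minimal isomorphic extensions are generic in a certain space of skew products. It is contained in Theorem \ref{main} below.

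The proof in \cite{DG} has three parts. Minimality is quoted from Glasner and Weiss \cite[Theorem 1]{GW}. Being isomorphic is reduced, by disintegration, to unique ergodicity of the relative product. Finally, ergodic averages on that product are controlled by a perturbation built from a Rokhlin tower over a Cantor set, a map of this Cantor set onto the interval with prescribed distribution, a continuous extension, and an averaging along orbits. Haupt and J\"ager \cite{HJ} later found another route to such examples, by the Anosov--Katok method. They avoid the relative product by a criterion involving average distances between orbits. Their examples are smooth, but the base is a Liouville rotation of the circle.

The proof given here rests on two observations. First, the whole tower construction can be replaced by the formula \eqref{theta}, whose properties are checked by counting points of four arithmetic progressions. Second, it is enough to push most of the mass of every invariant measure into a prescribed tube around a continuous graph. Since the tube can pass through any open set, we get minimality. Since it can be arbitrarily thin, we get unique ergodicity and the isomorphism. We therefore need no Rokhlin lemma, ergodic theorem, disintegration or relative product, and no result from \cite{DG} or \cite{GW}. Besides Baire's theorem, we use only the existence of invariant measures and basic properties of weak$^*$ convergence.

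Several ingredients are borrowed. The category argument in the closure of the coboundaries, and perturbations of the form $z\mapsto h_{\theta(z)}$ with $h$ a path and $\theta$ slowly varying, come from \cite{GW} (compare also \cite{FH}). A path which rests most of the time at finitely many given homeomorphisms is used in \cite[Lemma 3.3]{DG}. Formula \eqref{theta} is a relative of the dynamical Voronoi tilings of Gutman, Lindenstrauss and Tsukamoto \cite[Section 4]{GLT}, where visits to a marker set are likewise weighted by the reciprocal of a bump function. Slowly varying functions defined as extrema of translated bumps also occur in the work of Petkovi\'c \cite[Section 4]{P} on real coboundaries.

In the next section we construct $\theta$. We then state and prove the theorem, and close with an example and some related results.

\section{A slowly varying function on a minimal system}

Let $\T=\R/\Z$, and write $|I|$ for the length of an arc $I\subset\T$.

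\begin{lem}\label{slow}
Let $(Z,S)$ be an infinite minimal system and let $N\ge2$. There is a continuous function $\theta:Z\to\R$ such that, for every $z\in Z$,
\begin{enumerate}
\item $|\theta(Sz)-\theta(z)|\le 1/N$;
\item for every arc $I\subset\T$,
$$
\#\{0\le k<N:\ \theta(S^kz)\bmod 1\in I\}\le 4N|I|+4 .
$$
\end{enumerate}
\end{lem}

\begin{proof}
There are no periodic points, so we can choose a nonempty open set $U$ with $U\cap S^jU=\emptyset$ for $0<j<N$. The function $\psi=1/\dist(\,\cdot\,,Z\setminus U)$ maps $Z$ continuously into $(0,\infty]$ and is finite exactly on $U$. Put
\begin{equation}\label{theta}
\theta(z)=\inf_{n\in\Z}\Bigl(\frac{|n|}N+\psi(S^nz)\Bigr).
\end{equation}
Every orbit meets $U$, so $\theta$ is finite and locally bounded. Hence locally only finitely many $n$ matter in \eqref{theta}, and $\theta$ is continuous.

Fix $z$. For every $k\in\Z$ we have
$$
\theta(S^kz)=\inf_{n\in\Z}\Bigl(\frac{|k-n|}N+\psi(S^nz)\Bigr),
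$$
which gives (1). Now let $0\le k<N$. The terms with $n<0$ have infimum $a+k/N$, and those with $n\ge N$ have infimum $b-k/N$, where $a$ and $b$ do not depend on $k$. (They are finite because both half-orbits of $z$ meet $U$.) By the choice of $U$, at most one of the remaining terms is finite, say $c+|k-m|/N$. Thus $\theta(S^kz)$ is one of the at most four numbers
$$
a+\frac kN,\qquad b-\frac kN,\qquad c+\frac{k-m}N,\qquad c-\frac{k-m}N .
$$
As $k$ goes from $0$ to $N-1$, each of these runs, modulo $1$, once through $N$ equally spaced points of $\T$. So each falls in $I$ at most $N|I|+1$ times, and (2) follows.
\end{proof}

\section{A generic limit of coboundaries is minimal and isomorphic}

We work in the setting of \cite{DG}. Let $Y$ be a compact metric space and $\Gcal$ a closed\footnote{Closedness serves only to make the space of cocycles complete. It plays no part in showing that the sets constructed below are open and dense.} subgroup of its homeomorphism group, with the uniform topology. Continuous maps $G:Z\to\Gcal$, $z\mapsto G_z$, are called \emph{cocycles}. Under pointwise composition and uniform convergence they form a Polish group $C(Z,\Gcal)$. A cocycle $G$ defines the skew product
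$$
T_G(z,y)=(Sz,G_z(y))\qquad\text{on } X=Z\times Y,
$$
which extends $(Z,S)$ via the projection $\pi:X\to Z$. The \emph{coboundary} of a cocycle $H$ is the cocycle $H_S^{-1}H:z\mapsto H_{Sz}^{-1}H_z$. The closure of the set of all coboundaries is a Polish space, denoted by $\ccob$.

\begin{thm}\label{main}
Let $(Z,S)$ be an infinite minimal system. Suppose that $\Gcal$ is pathwise connected and satisfies the following condition:
\begin{quote}
{\rm(A)} Given a nonempty open set $V\subset Y$ and $\ga>0$, one can find $g_1,\dots,g_M\in\Gcal$ such that each point of $Y$ belongs to $g_j(Y\setminus V)$ for at most $\ga M$ indices $j$.
\end{quote}
Then for all $G$ in a dense $G_\delta$ subset of $\ccob$:
\begin{enumerate}
\item $(X,T_G)$ is minimal;
\item $\pi$ is injective on a $\sigma$-compact set $X_0\subset X$ which has full measure for every $T_G$-invariant measure;
\item if $(Z,S)$ is strictly ergodic, then $(X,T_G)$ is an isomorphic extension of $(Z,S)$.
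\end{enumerate}
\end{thm}

\begin{rems}
\begin{enumerate}
\item[a.] For a strictly ergodic base, assertions (1) and (3) together are exactly \cite[Theorem 3.1]{DG}.
\item[b.] Every fiber of $\pi$ is a copy of $Y$. So, unless $Y$ is a point, these extensions are not almost one-to-one.
\end{enumerate}
\end{rems}

\begin{proof}[Proof of the theorem]
For an open set $W\subset X$ and $0<\ep\le1$ let
$$
E_{W,\ep}=\{G\in\ccob:\ \mu(X\setminus W)<\ep\ \text{ for all $T_G$-invariant }\mu\}.
$$
The plan is to show that these sets are open, to approximate each coboundary by their members, and then to read off the three assertions.

To see that $E_{W,\ep}$ is open, let $G^{(i)}\to G$ and let $\mu_i$ be $T_{G^{(i)}}$-invariant with $\mu_i(X\setminus W)\ge\ep$. Since $T_{G^{(i)}}\to T_G$ uniformly, any weak$^*$ limit point $\mu$ of $(\mu_i)$ is $T_G$-invariant. Since $X\setminus W$ is closed, $\mu(X\setminus W)\ge\ep$.

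For a cocycle $H$ and a nonempty open set $V\subset Y$, define the open \emph{tube}
$$
W(H,V)=\{(z,y)\in X:\ H_z(y)\in V\}.
$$
The next lemma is the only approximation we need.

\begin{lem}\label{tube}
For all $H$, $V$ and $\ep$, the coboundary $H_S^{-1}H$ lies in the closure of $E_{W(H,V),\ep}$.
\end{lem}

\begin{proof}
Take $g_1,\dots,g_M$ from (A) with $\ga=\ep/9$, and set $g_{M+1}=g_1$. Cut $\T$ into $M$ consecutive arcs of length $1/M$. Define a continuous loop $t\mapsto h_t\in\Gcal$ as follows: on the $j$th arc $h_t=g_j$, except on its final piece of length $\ga/M$, where $h_t$ follows a path from $g_j$ to $g_{j+1}$. For each $w\in Y$, the set
$$
B_w=\{t\in\T:\ h_t^{-1}(w)\notin V\}
$$
is covered by $M$ arcs of total length at most $2\ga$. Indeed, take the whole $j$th arc if $w\in g_j(Y\setminus V)$, and only its final piece otherwise.

Let $N>4M/\ga$, take $\theta$ from Lemma \ref{slow}, read modulo $1$, and put
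$$
K_z=h_{\theta(z)}H_z,\qquad G=K_S^{-1}K .
$$
Then $G_z=H_{Sz}^{-1}\bigl(h_{\theta(Sz)}^{-1}h_{\theta(z)}\bigr)H_z$. By Lemma \ref{slow}(1) and the uniform continuity of $(s,t)\mapsto h_s^{-1}h_t$, the middle factor tends to the identity uniformly in $z$ as $N\to\infty$. Hence $G\to H_S^{-1}H$.

It remains to check that $G\in E_{W,\ep}$, where $W=W(H,V)$. Along any orbit $(z_k,y_k)=T_G^k(z,y)$, the point $w=K_{z_k}(y_k)$ does not depend on $k$. Therefore $H_{z_k}(y_k)=h_{\theta(z_k)}^{-1}(w)$, and
$$
(z_k,y_k)\notin W\iff\theta(S^kz)\in B_w .
$$
Applying Lemma \ref{slow}(2) to the $M$ arcs which cover $B_w$, we obtain
$$
\frac1N\sum_{k=0}^{N-1}\mathbf 1_{X\setminus W}\circ T_G^k\ \le\ 8\ga+\frac{4M}N\ <\ \ep
$$
everywhere on $X$. Integrating with respect to any $T_G$-invariant measure $\mu$ gives $\mu(X\setminus W)<\ep$.
\end{proof}

\emph{Proof of (1).} We claim that $E_{O,1}$ is dense for each nonempty open $O\subset X$. Fix a cocycle $H$. The image of $O$ under the homeomorphism $(z,y)\mapsto(z,H_z(y))$ contains a nonempty open box $U\times V$, so that
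$$
O\supset\pi^{-1}(U)\cap W(H,V).
$$
Finitely many translates of $U$, say $r$, cover $Z$. Hence $\mu(\pi^{-1}U)\ge1/r$ for every invariant measure $\mu$ of every $T_G$, and consequently $E_{O,1}\supset E_{W(H,V),1/r}$. By Lemma \ref{tube}, the closure of $E_{O,1}$ contains $H_S^{-1}H$. As $H$ was arbitrary, the claim follows.

Intersect the sets $E_{O,1}$ over a countable base of $X$. For $G$ in the resulting dense $G_\delta$ set, every invariant measure has full support. Each nonempty closed invariant set carries such a measure, so $T_G$ is minimal.

\smallskip
\emph{Proof of (2).} Call an open set $W\subset X$ \emph{$\ep$-thin} if $d(y,y')\le\ep$ whenever $(z,y)$ and $(z,y')$ both lie in $\overline W$. Let $D_\ep$ be the union of the open sets $E_{W,\ep}$ over all $\ep$-thin $W$. For any cocycle $H$ the family $\{H_z^{-1}\}_{z\in Z}$ is equicontinuous, so $W(H,V)$ is $\ep$-thin when $V$ is a small enough ball. By Lemma \ref{tube}, $D_\ep$ is dense.

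Let $G$ belong to the dense $G_\delta$ set $\bigcap_{n\ge1}D_{2^{-n}}$, and choose $2^{-n}$-thin sets $W_n$ with $G\in E_{W_n,2^{-n}}$. Put
$$
X_0=\bigcup_{m\ge1}\ \bigcap_{n\ge m}\overline{W_n}.
$$
This set is $\sigma$-compact. For every invariant $\mu$ and every $m$ we have $\mu(X\setminus X_0)\le\sum_{n\ge m}2^{-n}$, so $\mu(X_0)=1$. Two points of $X_0$ in the same fiber lie in $\overline{W_n}$ for all large $n$, hence they coincide.

\smallskip
\emph{Proof of (3).} Let $G$ satisfy (2). As $\pi$ is a homeomorphism on each compact subset of $X_0$, it is a Borel isomorphism of $X_0$ onto $\pi(X_0)$. For every invariant $\mu$ and every Borel set $B\subset X$ we then have
\begin{equation}\label{lift}
\mu(B)=(\pi_*\mu)\bigl(\pi(B\cap X_0)\bigr).
\end{equation}
If $(Z,S)$ has only one invariant measure $\nu$, then $\pi_*\mu=\nu$. So \eqref{lift} shows that $\mu$ is unique and that $\pi$ is an isomorphism from $(X,\mu,T_G)$ to $(Z,\nu,S)$.

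Intersecting the two dense $G_\delta$ sets found above completes the proof of Theorem \ref{main}.
\end{proof}

\begin{rmk}
Over an arbitrary infinite minimal base, \eqref{lift} still shows that $\pi_*$ is injective on invariant measures. Since invariant measures always lift through a factor map, $\pi_*$ is an affine homeomorphism between the two simplices of invariant measures. Moreover, $\pi$ is an isomorphism for each of these measures.
\end{rmk}

\section{An example and related results}

Let $Y=\T$ and let $\Gcal$ be the group of its orientation-preserving homeomorphisms, which is closed and pathwise connected. To verify (A), fix $M\ge1/\ga$ pairwise disjoint open arcs. The set $Y\setminus V$ lies in a proper closed arc, so some $g_j\in\Gcal$ carries it into the $j$th of them. Taking an irrational rotation for $(Z,S)$, we obtain strictly ergodic homeomorphisms of $\T^2$ which are isomorphic extensions of the rotation, although all fibers are circles.

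By \cite[Theorem 2.1 and Remarks 2.2]{DG}, a minimal isomorphic extension of an equicontinuous system is Weyl mean equicontinuous, and has that system as its maximal equicontinuous factor. This is how such examples answer the question from \cite{LTY}. Examples with projective spaces or the Hilbert cube as the fiber are described in \cite[Section 4]{DG}.

Assertion (1) of Theorem \ref{main}, taken alone, is known to hold when (A) is weakened to minimality of the action of $\Gcal$ on $Y$ \cite[Theorem 1]{GW}. Suzuki \cite{S} extended that result to amenable, minimal, topologically free actions of countable groups.

\end{document}
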